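\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\SWF}{\operatorname{SWF}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\spinc}{\operatorname{spin}^c}
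\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\Ht}{\widetilde{H}}

\numberwithin{equation}{section}

\title[Knot traces, Steenrod operations, and orientation reversal]{Knot traces, Steenrod operations, and orientation reversal of $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime, and let $X$ be a closed $4$-manifold with $b_1=0$, $b^\pm>1$, and $b^\pm\not\equiv 1 \pmod{2p}$. We show that if $X$ contains $2p-1$ disjoint knot traces with nonzero framings, then its mod $p$ Seiberg--Witten invariant vanishes for at least one orientation. This is a partial result towards a conjecture of Kotschick, and it applies when $b^\pm\equiv 1\pmod 4$, where the methods of \cite{Yasui, KNY} do not. We also show that a closed $4$-manifold with finite nontrivial fundamental group containing a single such trace is not symplectic with both orientations. The proofs use a Steenrod operation to limit the ways in which the Bauer--Furuta invariant can factor.
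\end{abstract}

\maketitle

\section{Introduction}

The Seiberg--Witten invariant of a closed $4$-manifold $X$ depends on an orientation, and little is known about how the invariants of $X$ and $-X$ constrain one another. A product of two surfaces of positive genus has nonzero invariants with both orientations. The following conjecture, which goes back to Kotschick \cite{Kotschick} (see also \cite{Draghici}), predicts that this requires a fundamental group:

\begin{conjecture}[{\cite[Conjecture 1.8]{KNY}}]\label{conj:main}
If $X$ is a closed simply connected $4$-manifold with $b^+(X)>1$ and $b^-(X)>1$, then the Seiberg--Witten invariant of $X$ or of $-X$ vanishes identically.
\end{conjecture}

The conjecture holds when $X$ contains a smoothly embedded sphere representing a nonzero homology class, since such a sphere has non-negative square in one of the two orientations \cite{FS}. In this paper, we consider piecewise linear spheres, or equivalently, embedded knot traces. We write $X_n(K)$ for the $4$-ball with an $n$-framed $2$-handle attached along the knot $K$, so that $-X_n(K)=X_{-n}(-K)$, where $-K$ is the reversed mirror of $K$.

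Yasui \cite[Theorem 2.4]{Yasui} showed that if $b_1(X)=0$, $b^\pm(X)\not\equiv 1\pmod 4$, and some knot trace in $X$ carries a non-torsion homology class, then $X$ and $-X$ are not both symplectic. Kato, Nakamura, and Yasui \cite[Theorem 1.9]{KNY} proved the mod $2$ version of Conjecture \ref{conj:main} for manifolds without $1$-handles, under the same congruence condition. Yasui's argument uses the nonvanishing of the Bauer--Furuta invariant of $X\#{-X}$ \cite{Bauer}, which is a $2$-primary phenomenon and is the source of the congruence condition.

We prove a result at every prime, at the cost of requiring more than one trace:

\begin{theorem}\label{thm:modp}
Let $p$ be a prime, and let $X$ be a closed $4$-manifold with $b_1(X)=0$, $b^\pm(X)>1$, and $b^\pm(X)\not\equiv 1\pmod{2p}$. If $X$ contains $2p-1$ pairwise disjoint knot traces with nonzero framings, then the mod $p$ Seiberg--Witten invariant of $X$ or of $-X$ vanishes identically.
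\end{theorem}

For symplectic manifolds we are free to choose the prime, so no values of $b^\pm>1$ are excluded. The next statement bears on \cite[Question 1.8]{Yasui}, which asks whether a simply connected $4$-manifold with $b^+>1$ can be symplectic with both orientations.

\begin{corollary}\label{cor:symplectic}
Let $X$ be a closed $4$-manifold with $b_1(X)=0$ and $b^\pm(X)>1$ that is symplectic with both orientations. Let $p$ be the smallest prime not dividing $(b^+-1)(b^--1)/4$, and let $a=2p-2$.
\begin{enumerate}
\item\label{it:disjoint} Any collection of pairwise disjoint knot traces in $X$ with nonzero framings has at most $a$ members.
\item\label{it:diagram} Suppose that $X$ has a Kirby diagram without $1$-handles in which $k$ components have nonzero framing. Then at least $k(k-a)/(2a)$ pairs of these components cross each other in the diagram.
\end{enumerate}
\end{corollary}

Note that $a=O(\log b_2(X))$. For example, if $b^+=b^-=5$, then $a=4$.

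When $X$ has a suitable finite cover, one trace is enough, and no congruence condition is needed:

\begin{theorem}\label{thm:cover}
Let $X$ be a closed $4$-manifold having a connected finite cover of degree greater than one with $b_1=0$; for instance, let $\pi_1(X)$ be finite and nontrivial. If $X$ contains a knot trace with nonzero framing, then $X$ and $-X$ are not both symplectic.
\end{theorem}

\begin{remark}
We record what these results do and do not give:
\begin{enumerate}
\item We do not prove Conjecture \ref{conj:main}, even for manifolds without $1$-handles. The $2$-handles of such a manifold give many knot traces, but they share the $0$-handle, and we do not know how to make them disjoint when the attaching circles are linked.
\item The new content of Theorem \ref{thm:modp} is at odd primes. At $p=2$, the connected sum argument of \cite{Yasui, KNY} needs only one trace.
\item Similarly, for covers of even degree, Theorem \ref{thm:cover} follows from applying \cite[Theorem 2.4]{Yasui} to the cover. The new case is that of odd degree.
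\end{enumerate}
\end{remark}

These theorems come from a statement about a single orientation. It concerns the following class, which is the Seiberg--Witten analogue of the cobordism map on $\widehat{HF}$.

\begin{definition}\label{def:x}
Let $(W,\s)$ be a compact $\spinc$ $4$-manifold with $b_1(W)=0$ whose boundary components are rational homology spheres. Define
\[ x_p(W,\s)\in \Ht_*(\SWF(\partial W,\s);\F_p) \]
to be the image of the fundamental class under the relative Bauer--Furuta invariant of $(W,\s)$, in nonequivariant homology.
\end{definition}

The vanishing of $x_p(W,\s)$ does not prevent $W$ from embedding in a closed manifold with nonzero Seiberg--Witten invariant. For example, $x_p$ vanishes for degree reasons on a punctured $K3$ surface with its spin structure. However, there cannot be many disjoint pieces of this kind:

\begin{theorem}\label{thm:pieces}
Let $p$ be a prime, and let $X$ be a closed $4$-manifold with $b_1(X)=0$, $b^+(X)>1$, and $b^+(X)\not\equiv 1\pmod{2p}$. Let $\s$ be a $\spinc$ structure with $\SW(X,\s)\not\equiv 0\pmod p$, whose moduli space has formal dimension $d(\s)$. Let $W_1,\dots,W_r\subset X$ be pairwise disjoint compact codimension zero submanifolds, each bounded by a single rational homology sphere. If $x_p(W_i,\s|_{W_i})=0$ for every $i$, then
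\[ r+\frac{d(\s)}{2}\leq p-1. \]
\end{theorem}

The closest earlier result is the bound $d(\s)\leq 2p-4$ of Kato, Kishimoto, Nakamura, and Yasui \cite{KKNY}, which involves no submanifolds and which reappears in Lemma \ref{lem:relation} below. Steenrod operations were also applied to the Bauer--Furuta invariant by Baraglia and Konno \cite{BK}.

As a further application, we obstruct embeddings of those traces whose mirrors are symplectic fillings.

\begin{theorem}\label{thm:filling}
Let $n\neq 0$, and suppose that $X_{-n}(-K)$ is a weak symplectic filling of some contact structure on its boundary.
\begin{enumerate}
\item\label{it:fillcover} The trace $X_n(K)$ does not embed in any closed symplectic $4$-manifold having a connected finite cover of degree greater than one with $b_1=0$.
\item\label{it:fillmany} If $X$, $\s$, and $p$ are as in Theorem \ref{thm:pieces}, then $X$ does not contain $p$ pairwise disjoint copies of $X_n(K)$.
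\end{enumerate}
\end{theorem}

The hypothesis holds whenever $-K$ has a Legendrian representative with $\tb>-n$, since $X_{-n}(-K)$ is then a Stein domain. Thus Theorem \ref{thm:filling} is a Bennequin-type bound for disks. It should be compared with the inequality of Iida, Mukherjee, and Taniguchi \cite{IMT}, which allows surfaces of any genus but assumes $b^+\equiv 3\pmod 4$.

All $4$-manifolds in this paper are smooth, connected, and oriented, and all codimension zero embeddings preserve orientation. Unless stated otherwise, the homology and cohomology of Floer spectra and of other spaces with a circle action have coefficients in $\F_p$.

\section*{Organization}
Section \ref{sec:steenrod} recalls the properties of relative Bauer--Furuta invariants that we need and proves Theorem \ref{thm:pieces}. In Section \ref{sec:traces}, we show that $x_p$ vanishes for one of the two orientations of a knot trace, and we deduce Theorem \ref{thm:modp} and Corollary \ref{cor:symplectic}. Section \ref{sec:covers} treats finite covers and contains the proofs of Theorems \ref{thm:cover} and \ref{thm:filling}.

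\section{Bauer--Furuta invariants and Steenrod operations}\label{sec:steenrod}

\subsection{Relative invariants}
Let $\T=S^1$, acting trivially on $\R$ and by multiplication on $\CC$. For a sum $V$ of these representations, let $S^V$ denote its one-point compactification.

Manolescu \cite{Man03} assigns a $\T$-equivariant stable homotopy type $\SWF(Y,\s)$ to a rational homology sphere $Y$ with a $\spinc$ structure. For a disjoint union one takes the smash product, and $\SWF(S^3)=S^0$. If $(W,\s)$ is as in Definition \ref{def:x}, then its relative Bauer--Furuta invariant is the stable homotopy class of an equivariant map
\[ \Psi(W,\s)\colon S^V\to E, \]
where $E$ is a finite pointed $\T$-complex representing $\SWF(\partial W,\s)$ up to suspension. When $W$ is closed, this is the invariant of \cite{BF}. By definition, $x_p(W,\s)=0$ if and only if $\Psi(W,\s)$ induces zero on nonequivariant reduced homology, or equivalently on cohomology.

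We use the following known properties.
\begin{enumerate}
\item[(P1)] (\cite{Man07, KLS}) Suppose that $W=W'\cup_Y W''$, where $W'$ and $W''$ are as in Definition \ref{def:x} and are glued along one boundary component $Y$. Then $\Psi(W,\s)$ is the composite of $\Psi(W',\s|_{W'})\wedge\Psi(W'',\s|_{W''})$ with the duality map $\SWF(Y)\wedge\SWF(-Y)\to S^0$.
\item[(P2)] In particular, taking $Y=S^3$ and using the K\"unneth formula,
\[ x_p(W'\# W'',\s'\#\s'')=\pm\, x_p(W',\s')\otimes x_p(W'',\s''). \]
\item[(P3)] (\cite{Bauer}) If $c_1(\s)$ evaluates to $2k+1$ on the exceptional sphere of $\CPb$, then $\Psi(\CPb,\s)$ is the inclusion $S^0\to S^{\CC^{k(k+1)/2}}$. Hence $x_p(\CPb,\s)\neq 0$ if and only if this evaluation is $\pm1$.
\end{enumerate}

We also recall how the Seiberg--Witten invariant is recovered. Let $X$ be closed, with $b_1(X)=0$ and $b^+(X)>1$, and suppose that $\SW(X,\s)\neq0$. Then we may write
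\[ b^+(X)=2h+1, \qquad d(\s)=2j, \]
with $h\geq 1$ and $j\geq0$, and the Dirac operator has complex index $m=h+j+1$. For large $k$ and $\ell$, the class $\Psi(X,\s)$ is represented by a map
\begin{equation}\label{eq:F}
F\colon S^V\to S^{V'},\qquad V=\R^\ell\oplus\CC^{k+m},\qquad V'=\R^{\ell+2h+1}\oplus\CC^k.
\end{equation}
The restriction $S^\ell\to S^{\ell+2h+1}$ of $F$ to the fixed sets has a null-homotopy, unique up to homotopy. Thus $F$ is equivariantly homotopic to a composite
\[ S^V\xrightarrow{\ q\ } S^V/S^\ell\xrightarrow{\ G\ } S^{V'}, \]
where $q$ is the quotient map.

Write $\Ht^*_\T$ for reduced Borel cohomology, which is a module over $H^*(B\T)=\F_p[U]$ with $\deg U=2$. The mapping cone of $q$ is equivalent to $S^{\ell+1}$ with the trivial action. Hence $\Ht^*_\T(\Cone(q))$ is free on a class $\sigma$ of degree $\ell+1$, and restriction gives an identification
\[ \Ht^*_\T(S^V/S^\ell)=\big(\F_p[U]/U^{k+m}\big)\cdot\sigma. \]
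The right-hand side is the shifted cohomology of $\mathbb{CP}^{k+m-1}$. Let $\tau\in\Ht^*_\T(S^{V'})$ be the Thom class. The comparison with the Seiberg--Witten invariant in \cite[Propositions 3.3 and 3.4]{BF} states that
\begin{equation}\label{eq:SW}
G^*\tau=\pm\SW(X,\s)\,U^{k+h}\sigma.
\end{equation}

\subsection{A relation in the mapping cone}
Let $P$ denote the first reduced power $P^1$ when $p$ is odd, and $\mathrm{Sq}^2$ when $p=2$. For an integer $a$, define an operation on Borel cohomology by
\[ D_a(y)=P(y)+a\,U^{p-1}y. \]
We have $P(U)=U^p$, and $\mathrm{Sq}^1U=0$ when $p=2$. The Cartan formula therefore gives
\begin{equation}\label{eq:cartan}
D_a(Uy)=U\,D_{a+1}(y).
\end{equation}

For any equivariant map out of $S^V$, we write $e$ for the image of the Thom class of $S^V$ under the connecting homomorphism to the Borel cohomology of the mapping cone. It has degree $\ell+2k+2m+1$.

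\begin{lemma}\label{lem:relation}
Let $F$ be as in \eqref{eq:F}, and suppose that $p$ does not divide $h\cdot\SW(X,\s)$. Let $N=p-2-j$. Then $N\geq0$, and there is a homogeneous class $y\in\Ht^*_\T(\Cone(F))$ with $\deg y<\deg e$ such that
\[ D_{-k}(y)=\lambda\,U^Ne \]
for some nonzero $\lambda\in\F_p$.
\end{lemma}

\begin{proof}
The class $\tau$ has degree $\ell+2k+2h+1$, which is less than $\dim V$, so $F^*\tau=0$. Let $y\in\Ht^*_\T(\Cone(F))$ be a class restricting to $\tau$. Then $\deg y=\deg e-2(j+1)$.

Since $V'$ has $k$ complex summands, $P(\tau)=kU^{p-1}\tau$, that is, $D_{-k}(\tau)=0$. By the long exact sequence of the cone, $D_{-k}(y)$ lies in $\F_p[U]\cdot e$. Its degree is $\deg e+2N$. It remains to show that it is nonzero.

The factorization $F\simeq G\circ q$ gives a map $\Cone(q)\to\Cone(F)$ extending $G$. Since $k+h<k+m$, equation \eqref{eq:SW} shows that $y$ pulls back to $\pm\SW(X,\s)\,U^{k+h}\sigma$. We have $P(\sigma)=0$, so by \eqref{eq:cartan},
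\[ D_{-k}(U^{k+h}\sigma)=U^{k+h}D_h(\sigma)=h\,U^{k+h+p-1}\sigma. \]
Thus $D_{-k}(y)$ pulls back to $\pm h\,\SW(X,\s)\,U^{k+h+p-1}\sigma$, which is nonzero in the free module $\Ht^*_\T(\Cone(q))$.
\end{proof}

The inequality $N\geq 0$ is the bound $d(\s)\leq 2p-4$ of \cite{KKNY}. We will use the relation itself.

\subsection{Factoring through ghosts}
Borrowing the terminology of \cite{Christensen}, we call a map of pointed $\T$-complexes a \emph{ghost} if it induces zero on nonequivariant reduced cohomology. The idea of the next proof is that each ghost allows us to divide the relation in Lemma \ref{lem:relation} by $U$ once.

\begin{proposition}\label{prop:ghosts}
Let $F$ and $N$ be as in Lemma \ref{lem:relation}. Suppose that $F$ is equivariantly homotopic to a composite
\[ S^V=Z_0\xrightarrow{\ \phi_1\ }Z_1\xrightarrow{\ \phi_2\ }\cdots\xrightarrow{\ \phi_r\ }Z_r\xrightarrow{\ g\ }S^{V'} \]
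in which every $\phi_i$ is a ghost. Then $r\leq N+1$.
\end{proposition}

\begin{proof}
Let $C_i$ be the mapping cone of $Z_0\to Z_i$, and let $M_i=\Ht^*_\T(C_i)$. The map $\phi_i$ induces a map $C_{i-1}\to C_i$. We write $\psi$ for the resulting maps on both Borel and nonequivariant cohomology, and we note that $\psi(e)=e$. These maps commute with the Gysin sequences
\[ \cdots\longrightarrow M_i\xrightarrow{\ U\ }M_i\xrightarrow{\ \rho\ }\Ht^*(C_i)\xrightarrow{\ t\ }M_i\xrightarrow{\ U\ }M_i\longrightarrow\cdots. \]
We claim that for $1\leq i\leq r$:
\begin{enumerate}
\item[(a)] if $z\in M_i$ is homogeneous and $\deg z<\deg e$, then $\psi(z)\in UM_{i-1}$;
\item[(b)] if $z\in M_i$ and $Uz=0$, then $\psi(z)=0$;
\item[(c)] $e\notin UM_i$.
\end{enumerate}

Since $\phi_i$ is a ghost, the image of $\psi\colon\Ht^*(C_i)\to\Ht^*(C_{i-1})$ restricts to zero on $Z_{i-1}$. Since $Z_0$ is a sphere, the long exact sequence of $C_{i-1}$ then gives
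\begin{equation}\label{eq:image}
\psi\big(\Ht^*(C_i)\big)\subset\F_p\cdot\rho(e).
\end{equation}
For (a), the class $\rho(\psi(z))=\psi(\rho(z))$ is a multiple of $\rho(e)$ but has smaller degree. Hence it vanishes, and $\psi(z)$ is divisible by $U$. For (b), write $z=t(w)$. By \eqref{eq:image}, the class $\psi(z)=t(\psi(w))$ is a multiple of $t(\rho(e))=0$. For (c), the composite $Z_0\to Z_i$ is a ghost, so the nonequivariant connecting homomorphism of $C_i$ is injective. Hence $\rho(e)\neq0$, and $e$ is not divisible by $U$.

Now suppose that $r\geq N+2$. For $0\leq i\leq N$, we construct homogeneous classes $y_i\in M_{r-i}$ with $\deg y_i<\deg e$ and
\begin{equation}\label{eq:induction}
U\cdot\big(D_{i-k}(y_i)-\lambda\,U^{N-i}e\big)=0.
\end{equation}
Let $y_0$ be the pullback of the class $y$ from Lemma \ref{lem:relation} under the map $C_r\to\Cone(F)$ induced by $g$. Given $y_i$ with $i\leq N$, property (b) and \eqref{eq:induction} give
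\[ D_{i-k}(\psi(y_i))=\lambda\,U^{N-i}e \quad\text{in } M_{r-i-1}. \]
By (a), we may write $\psi(y_i)=Uy_{i+1}$ with $\deg y_{i+1}=\deg y_i-2$. Then \eqref{eq:cartan} gives
\begin{equation}\label{eq:step}
U\,D_{i+1-k}(y_{i+1})=\lambda\,U^{N-i}e \quad\text{in } M_{r-i-1}.
\end{equation}
If $i<N$, this is \eqref{eq:induction} for $i+1$, and the construction continues. If $i=N$, then \eqref{eq:step} says that $e\in UM_{r-N-1}$, because $\lambda\neq0$. Since $r-N-1\geq1$, this contradicts (c).
\end{proof}

Disjoint submanifolds give a factorization of exactly this form.

\begin{proof}[Proof of Theorem \ref{thm:pieces}]
The condition $b^+(X)\not\equiv1\pmod{2p}$ says that $p$ does not divide $h$, so Lemma \ref{lem:relation} applies.

Let $X_0$ be the complement of the interiors of the $W_i$. Since each $\partial W_i$ is a connected rational homology sphere, $X_0$ is connected, and the Mayer--Vietoris sequence shows that $b_1(X_0)=b_1(W_i)=0$. Let $f_i\colon S^{V_i}\to E_i$ represent $\Psi(W_i,\s|_{W_i})$. We glue the $W_i$ to $X_0$ one at a time and apply (P1). After a further suspension by some $V_0$, we find that $\Psi(X,\s)$ is represented by
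\[ F=g\circ(\mathrm{id}\wedge f_1\wedge\cdots\wedge f_r)\colon S^{V_0}\wedge S^{V_1}\wedge\cdots\wedge S^{V_r}\to S^{V'}, \]
where $g$ is built from $\Psi(X_0,\s|_{X_0})$ and the duality maps.

Set
\[ Z_i=S^{V_0}\wedge E_1\wedge\cdots\wedge E_i\wedge S^{V_{i+1}}\wedge\cdots\wedge S^{V_r}, \]
and let $\phi_i\colon Z_{i-1}\to Z_i$ be the smash product of $f_i$ with the identity on the other factors. By hypothesis $f_i$ is a ghost, so $\phi_i$ is a ghost by the K\"unneth formula. Proposition \ref{prop:ghosts} gives $r\leq N+1=p-1-d(\s)/2$.
\end{proof}

\section{Reversing the orientation of a trace}\label{sec:traces}

We begin with a version for $x_p$ of the blow-up argument of Fintushel and Stern \cite{FS}.

\begin{lemma}\label{lem:sphere}
Let $(Z,\ft)$ be as in Definition \ref{def:x}, and let $S\subset Z$ be a smoothly embedded sphere with $S\cdot S=0$. If $x_p(Z,\ft)\neq0$, then
\[ \langle c_1(\ft),[S]\rangle=0 \qquad\text{and}\qquad x_p(Z,\ft+\PD[S])\neq0. \]
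\end{lemma}

\begin{proof}
Let $Z'=Z\#\CPb$, with exceptional sphere $R$. For a $\spinc$ structure $\mathfrak{u}$ on $Z$, let $\mathfrak{u}_\pm$ denote its extensions to $Z'$ with $\langle c_1(\mathfrak{u}_\pm),[R]\rangle=\pm1$. By (P2) and (P3), each of the classes $x_p(Z',\mathfrak{u}_\pm)$ is nonzero if and only if $x_p(Z,\mathfrak{u})$ is nonzero.

Tubing $S$ to $R$ gives a sphere $R'$ of square $-1$ in the class $[S]+[R]$. This gives a second decomposition $Z'=Z''\#\CPb$, with exceptional sphere $R'$. Since $x_p(Z',\ft_\pm)\neq0$, applying (P2) and (P3) to this decomposition shows that both of the numbers
\[ \langle c_1(\ft_\pm),[R']\rangle=\langle c_1(\ft),[S]\rangle\pm1 \]
lie in $\{1,-1\}$. Hence $\langle c_1(\ft),[S]\rangle=0$.

The $\spinc$ structures $\ft_+$ and $\ft_++\PD[R']$ agree on $Z''$, and their first Chern classes evaluate to $1$ and $-1$ on $R'$, respectively. Hence $x_p(Z',\ft_++\PD[R'])\neq0$. Since $\ft_++\PD[R']=(\ft+\PD[S])_-$, the second assertion follows.
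\end{proof}

We apply the lemma to the sphere in $X_n(K)\#{-X_n(K)}$ that was used by Yasui \cite[Section 2]{Yasui}.

\begin{proposition}\label{prop:dichotomy}
Let $W=X_n(K)$ with $n\neq0$, and let $p$ be a prime. Then $x_p(W,\s)=0$ for every $\spinc$ structure $\s$ on $W$, or $x_p(-W,\s')=0$ for every $\spinc$ structure $\s'$ on $-W$.
\end{proposition}

\begin{proof}
Since $n\neq0$, the boundary of $W$ is a rational homology sphere. Remove a smaller concentric ball from the $0$-handle of $W$, and double the result along the new $S^3$ boundary component. This gives $Z=W\#{-W}$. The core of the $2$-handle, extended radially to the smaller ball, doubles to a smoothly embedded sphere $S\subset Z$. If $\alpha$ generates $H_2(W;\mathbb{Z})$ and $\alpha'$ is its copy in $-W$, then $[S]=\alpha-\alpha'$. In particular, $S\cdot S=n-n=0$ and $[S]\cdot\alpha=n$.

Suppose that $x_p(W,\s)$ and $x_p(-W,\s')$ are both nonzero. Then $x_p(Z,\s\#\s')\neq0$ by (P2), so the first part of Lemma \ref{lem:sphere} gives
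\begin{equation}\label{eq:equal}
\langle c_1(\s),\alpha\rangle=\langle c_1(\s'),\alpha'\rangle.
\end{equation}
Let $\s_1$ be the restriction of $(\s\#\s')+\PD[S]$ to $W$. The second part of Lemma \ref{lem:sphere} and (P2) show that $x_p(W,\s_1)\neq0$. Hence \eqref{eq:equal} also holds with $\s_1$ in place of $\s$ and the same $\s'$. This is impossible, since $\langle c_1(\s_1),\alpha\rangle=\langle c_1(\s),\alpha\rangle+2n$.
\end{proof}

\begin{remark}
The Heegaard Floer counterpart of Proposition \ref{prop:dichotomy} over $\F_2$ is known in a more precise form: the invariant $\widehat{\nu}(K)$ determines for which framings all of the trace maps on $\widehat{HF}$ vanish \cite{HomWan} (see also \cite[Proposition 4.2]{HMP}). We argue directly because Theorem \ref{thm:pieces} requires maps of spaces.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:modp}]
Let $W_1,\dots,W_{2p-1}\subset X$ be the given traces. By Proposition \ref{prop:dichotomy}, for each $i$ the class $x_p$ vanishes for all $\spinc$ structures on $W_i$, or for all $\spinc$ structures on $-W_i$. One of these alternatives holds for at least $p$ indices. The hypotheses are symmetric in $X$ and $-X$, so we may assume that it is the first. If $\SW(X,\s)\not\equiv0\pmod p$ for some $\s$, then Theorem \ref{thm:pieces} applies with $r=p$ and gives $p\leq p-1$. Hence the mod $p$ invariant of $X$ vanishes.
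\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:symplectic}]
By Taubes \cite{Taubes}, a closed symplectic $4$-manifold with $b^+>1$ has Seiberg--Witten invariant $\pm1$ in its canonical $\spinc$ structure. Thus $b^+$ and $b^-$ are odd, and the mod $p$ invariants of both $X$ and $-X$ are nonzero. By our choice of $p$, we have $b^\pm\not\equiv1\pmod{2p}$. Part \eqref{it:disjoint} now follows from Theorem \ref{thm:modp}.

For \eqref{it:diagram}, form a graph whose vertices are the $k$ components, with an edge between two components when they cross. An independent set of vertices is a completely split sublink. The $0$-handle and the corresponding $2$-handles form a boundary connected sum of knot traces, which contains those traces disjointly. By \eqref{it:disjoint}, every independent set has at most $a$ vertices. Tur\'an's theorem then implies that the graph has at least $k(k-a)/(2a)$ edges.
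\end{proof}

\section{Finite covers and symplectic obstructions}\label{sec:covers}

A simply connected submanifold lifts to as many disjoint copies as the degree of a cover. If $p$ divides that degree, then the cover satisfies the congruence condition of Theorem \ref{thm:pieces}, and the number of copies exceeds $p-1$.

\begin{proposition}\label{prop:cover}
Let $(X,\omega)$ be a closed symplectic $4$-manifold with canonical $\spinc$ structure $\s_\omega$. Let $\widetilde X\to X$ be a connected cover of finite degree $D$ with $b_1(\widetilde X)=0$, and let $p$ be a prime dividing $D$. If $W\subset X$ is a compact simply connected codimension zero submanifold bounded by a rational homology sphere, then $x_p(W,\s_\omega|_W)\neq0$.
\end{proposition}

\begin{proof}
By the transfer, $b_1(X)=0$. Hence $(\chi(X)+\sigma(X))/4=(b^+(X)+1)/2$, where $\sigma(X)$ is the signature. This is a positive integer $c$, since $X$ is symplectic. The Euler characteristic and the signature are multiplicative in finite covers, so
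\[ b^+(\widetilde X)=2Dc-1. \]
Thus $b^+(\widetilde X)\geq3$ and $b^+(\widetilde X)\equiv-1\not\equiv1\pmod{2p}$.

The pullback $\widetilde\s$ of $\s_\omega$ is the canonical $\spinc$ structure of the pulled back symplectic form, so $\SW(\widetilde X,\widetilde\s)=\pm1$ by \cite{Taubes}. The preimage of $W$ consists of $D\geq p$ disjoint copies of $(W,\s_\omega|_W)$. If $x_p(W,\s_\omega|_W)$ were zero, then these copies would contradict Theorem \ref{thm:pieces}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Let $W\subset X$ be the trace, and let $p$ be a prime dividing the degree of the cover. Suppose that $X$ and $-X$ are both symplectic. Applying Proposition \ref{prop:cover} to $W\subset X$ and to $-W\subset -X$, we obtain $\spinc$ structures $\s$ and $\s'$ with $x_p(W,\s)\neq0$ and $x_p(-W,\s')\neq0$. This contradicts Proposition \ref{prop:dichotomy}.
\end{proof}

For the last theorem, we use the Floer homotopy contact invariant of Iida and Taniguchi \cite{IT}. Let $(W,\omega)$ be a weak symplectic filling of a contact rational homology sphere, with $b_1(W)=b_3(W)=0$. Their gluing theorem states that pairing the nonequivariant class $\Psi(W,\s_\omega)$ with the contact invariant, by means of the duality map, gives Iida's invariant of the filling. By \cite{Iida}, the latter is a stable map of spheres of degree $\pm1$. Consequently,
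\begin{equation}\label{eq:filling}
x_p(W,\s_\omega)\neq0 \quad\text{for every prime } p.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:filling}]
Apply \eqref{eq:filling} to the filling $-X_n(K)=X_{-n}(-K)$. Proposition \ref{prop:dichotomy} then shows that $x_p(X_n(K),\s)=0$ for every prime $p$ and every $\spinc$ structure $\s$. Part \eqref{it:fillcover} follows from Proposition \ref{prop:cover}, and part \eqref{it:fillmany} follows from Theorem \ref{thm:pieces}.
\end{proof}

\begin{thebibliography}{KKNY21}

\bibitem[Bau04]{Bauer}
S.~Bauer, \emph{A stable cohomotopy refinement of Seiberg--Witten invariants: II}, Invent. Math. \textbf{155} (2004), 21--40.

\bibitem[BF04]{BF}
S.~Bauer and M.~Furuta, \emph{A stable cohomotopy refinement of Seiberg--Witten invariants: I}, Invent. Math. \textbf{155} (2004), 1--19.

\bibitem[BK22]{BK}
D.~Baraglia and H.~Konno, \emph{On the Bauer--Furuta and Seiberg--Witten invariants of families of $4$-manifolds}, J. Topol. \textbf{15} (2022), 505--586.

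\bibitem[Chr98]{Christensen}
J.~D. Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. \textbf{136} (1998), 284--339.

\bibitem[Dra97]{Draghici}
T.~Draghici, \emph{Seiberg--Witten invariants when reversing orientation}, Turkish J. Math. \textbf{21} (1997), 83--86.

\bibitem[FS95]{FS}
R.~Fintushel and R.~J. Stern, \emph{Immersed spheres in $4$-manifolds and the immersed Thom conjecture}, Turkish J. Math. \textbf{19} (1995), 145--157.

\bibitem[HMP21]{HMP}
K.~Hayden, T.~E. Mark, and L.~Piccirillo, \emph{Exotic Mazur manifolds and knot trace invariants}, Adv. Math. \textbf{391} (2021), Paper No. 107994.

\bibitem[HW26]{HomWan}
J.~Hom and S.~Wan, \emph{Heegaard Floer knot trace invariants, exotic $4$-manifolds, and symplectic obstructions}, arXiv:2608.09734.

\bibitem[Iid21]{Iida}
N.~Iida, \emph{A Bauer--Furuta-type refinement of Kronheimer and Mrowka's invariant for $4$-manifolds with contact boundary}, Algebr. Geom. Topol. \textbf{21} (2021), 3303--3333.

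\bibitem[IMT21]{IMT}
N.~Iida, A.~Mukherjee, and M.~Taniguchi, \emph{An adjunction inequality for the Bauer--Furuta type invariants, with applications to sliceness and $4$-manifold topology}, arXiv:2102.02076.

\bibitem[IT21]{IT}
N.~Iida and M.~Taniguchi, \emph{Seiberg--Witten Floer homotopy contact invariant}, Studia Sci. Math. Hungar. \textbf{58} (2021), 505--558.

\bibitem[KKNY21]{KKNY}
T.~Kato, D.~Kishimoto, N.~Nakamura, and K.~Yasui, \emph{Upper bounds for virtual dimensions of Seiberg--Witten moduli spaces}, arXiv:2111.15201.

\bibitem[KLS23]{KLS}
T.~Khandhawit, J.~Lin, and H.~Sasahira, \emph{Unfolded Seiberg--Witten Floer spectra, II: Relative invariants and the gluing theorem}, J. Differential Geom. \textbf{124} (2023), 231--316.

\bibitem[KNY20]{KNY}
T.~Kato, N.~Nakamura, and K.~Yasui, \emph{The simple type conjecture for mod $2$ Seiberg--Witten invariants}, arXiv:2009.06791.

\bibitem[Kot92]{Kotschick}
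D.~Kotschick, \emph{Orientation-reversing homeomorphisms in surface geography}, Math. Ann. \textbf{292} (1992), 375--381.

\bibitem[Man03]{Man03}
C.~Manolescu, \emph{Seiberg--Witten--Floer stable homotopy type of three-manifolds with $b_1=0$}, Geom. Topol. \textbf{7} (2003), 889--932.

\bibitem[Man07]{Man07}
C.~Manolescu, \emph{A gluing theorem for the relative Bauer--Furuta invariants}, J. Differential Geom. \textbf{76} (2007), 117--153.

\bibitem[Tau94]{Taubes}
C.~H. Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. \textbf{1} (1994), 809--822.

\bibitem[Yas19]{Yasui}
K.~Yasui, \emph{Geometrically simply connected $4$-manifolds and stable cohomotopy Seiberg--Witten invariants}, Geom. Topol. \textbf{23} (2019), 2685--2697.

\end{thebibliography}

\end{document}
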